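\documentclass[intlimits,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Pb}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\OP}{O_{\mathbb{P}}}
\newcommand{\oP}{o_{\mathbb{P}}}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\cov}{Cov}

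\begin{document}

\title[The Characteristic Polynomial at Arbitrary Points]{The Characteristic Polynomial of a Random Permutation Matrix at Arbitrary Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the characteristic polynomial of an Ewens permutation matrix whose non-zero entries are i.i.d.\ copies of an arbitrary random variable $z$ on the unit circle. Its logarithm at a point $x$ of the circle is asymptotically normal if and only if $\prod_{k\le K}|x^k-\mathbb{E}[z^k]|^{1/K}\to1$. The same condition at each of several points gives a joint central limit theorem with an explicit covariance. For ordinary permutation matrices the condition is $\log q_{k+1}=o(q_k)$, where the $q_k$ are the continued fraction denominators of the angle. For these matrices we also determine the asymptotic law of the modulus, uniformly over all irrational angles: its logarithm is a Gaussian variable minus an independent compound Poisson variable. The central limit theorems extend to multiplicative class functions with arbitrary zeros.
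\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For several ensembles of $n\times n$ unitary matrices, the logarithm of the characteristic polynomial has Gaussian fluctuations of order $\sqrt{\log n}$ on the unit circle $\T$. For the CUE this is due to Keating and Snaith \cite{KS}. Hughes, Keating and O'Connell \cite{HKO} showed that distinct points give independent limits.

For permutation matrices the arithmetic of the point $x=e^{2\pi i\varphi}$ matters. Hambly, Keevash, O'Connell and Stark \cite{HKOS} proved a central limit theorem (CLT) when $\varphi$ is of \emph{finite type}. This means that $\|k\varphi\|\ge ck^{-\gamma}$ for some $c,\gamma>0$ and all $k\ge1$, where $\|\cdot\|$ is the distance to $\Z$. Zeindler \cite{Z} treated the Ewens distribution and multiplicative class functions under the same assumption.

The closest work to ours is that of Dang and Zeindler \cite{DZ}, who proved joint CLTs at several points and allowed random entries. For ordinary permutation matrices they assume a polynomial lower bound on $\|a\varphi_j+b\varphi_\ell\|$ for each pair of angles. Their random entries either have a regular density or take finitely many roots of unity as values. They leave open the joint behavior at several points of one matrix with uniform entries. Later work concerns the microscopic scale \cite{Ba2} and the maximum \cite{CZ,Lu}. As far as we know, the finite type assumption in the CLT has not been weakened.

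In this paper we find the necessary and sufficient condition for these CLTs, for every law of the entries and every finite set of points. For ordinary permutation matrices we also describe what happens when the condition fails.

Fix $\theta>0$ and give $\sigma\in S_n$ the Ewens distribution, with probabilities proportional to $\theta^{l_\sigma}$, where $l_\sigma$ is the number of cycles. Let $C_m$ be the number of cycles of length $m$. Let $z^{(1)},\dots,z^{(n)}$ be i.i.d.\ copies of a $\T$-valued random variable $z$, independent of $\sigma$, and put $M_{ij}(\sigma,z)=z^{(i)}\delta_{i,\sigma(j)}$. In the notation of \cite{DZ},
\begin{equation}\label{eq:Z}
Z_{n,z}(x):=\det\bigl(I-x^{-1}M(\sigma,z)\bigr)=\prod_{m=1}^n\prod_{k=1}^{C_m}(1-x^{-m}T_{m,k}),
\end{equation}
where $T_{m,k}$ is the product of the entries along the $k$-th cycle of length $m$. We define $\log Z_{n,z}(x)$ as the sum of the principal logarithms of the factors, with $\log0=-\infty$. Every convergence statement includes the assertion that the probability of the value $-\infty$ tends to zero.

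\begin{definition}
A $\T$-valued random variable $w$ is \emph{non-resonant} if
\[
\lim_{K\to\infty}\ \prod_{k=1}^K\left|1-\E{w^k}\right|^{1/K}=1 .
\]
Otherwise it is \emph{resonant}.
\end{definition}

\begin{theorem}\label{thm:one}
Let $z$ be any $\T$-valued random variable and let $x\in\T$. The following statements are equivalent.
\begin{enumerate}[\upshape(1)]
\item The variable $z/x$ is non-resonant.
\item With $N_R,N_I$ independent and standard normal,
\[
\frac{\log Z_{n,z}(x)}{\sqrt{\frac{\pi^2}{12}\theta\log n}}\dto N_R+iN_I .
\]
\item There are $a_n\in\R$ and $b_n>0$ with $(\log|Z_{n,z}(x)|-a_n)/b_n\dto\mathcal N(0,1)$.
\item There are $a_n\in\R$ with $(\log|Z_{n,z}(x)|-a_n)/\log n\to0$ in probability.
\end{enumerate}
\end{theorem}

Thus in the resonant case no normalization gives a Gaussian limit, and even the weak law of large numbers fails.

For several points we take, as in \cite{DZ}, i.i.d.\ copies of a $\T^d$-valued variable $(z_1,\dots,z_d)$ and build $d$ matrices on the same permutation. The choice $z_1=\dots=z_d$ gives one matrix evaluated at $d$ points.

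\begin{theorem}\label{thm:many}
Let $(z_1,\dots,z_d)$ have any law on $\T^d$, let $x_1,\dots,x_d\in\T$, and put $w_j=z_j/x_j$. The vector
\begin{equation}\label{eq:vector}
\frac{1}{\sqrt{\frac{\pi^2}{12}\theta\log n}}\bigl(\log Z_{n,z_1}(x_1),\dots,\log Z_{n,z_d}(x_d)\bigr)
\end{equation}
converges in distribution if and only if each $w_j$ is non-resonant. The limit $(N_j)$ is then a centered Gaussian vector in $\C^d=\R^{2d}$ whose real and imaginary parts are independent. For each $j,\ell$, the group
\[
\Gamma_{j\ell}=\{(a,b)\in\Z^2:\ w_j^aw_\ell^b=1\text{ a.s.}\}
\]
is either trivial or generated by one pair $(a,b)$ with $ab\ne0$. In the first case $N_j$ and $N_\ell$ are independent. In the second case
\[
\cov(\Re N_j,\Re N_\ell)=\frac1{|ab|},\qquad\cov(\Im N_j,\Im N_\ell)=-\frac1{ab}.
\]
\end{theorem}

No joint Diophantine condition appears. The criterion becomes explicit in the following cases. Part (a) is the optimal form of \cite[Proposition~1.3]{DZ}, and part (b) answers the question left open in \cite{DZ}.

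\begin{corollary}\label{cor:examples}\leavevmode
\begin{enumerate}[\upshape(a)]
\item Suppose that $z^\rho\equiv1$ for an integer $\rho\ge1$, and let $x=e^{2\pi i\varphi}$. Then $z/x$ is non-resonant if and only if $\varphi$ is irrational and its continued fraction denominators satisfy
\begin{equation}\label{eq:beta}
\log q_{k+1}=o(q_k).
\end{equation}
For $z_1=\dots=z_d=1$, the $2d$ real coordinates of \eqref{eq:vector} converge to independent standard normal variables if and only if each angle $\varphi_j$ is irrational and satisfies \eqref{eq:beta}, and $1,\varphi_j,\varphi_\ell$ are linearly independent over $\Z$ for $j\ne\ell$.
\item If $z$ has a density, then $z/x$ is non-resonant for every $x$. If $z_1=\dots=z_d$ is uniform, then $N_j$ and $N_\ell$ are independent unless $x_j/x_\ell$ is a root of unity. If this root has order $r$, both covariances equal $r^{-2}$.
\item For every law of $z$, the set of $x$ for which $z/x$ is resonant has Hausdorff dimension zero.
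\end{enumerate}
\end{corollary}

For ordinary permutation matrices we can treat resonant points, and also points that move with $n$. From now on $L=\log n$, and $Y_1,Y_2,\dots$ are independent Poisson variables with $\E{Y_m}=\theta/m$. For irrational $\varphi$, let $q\le L^2<q'$ be consecutive continued fraction denominators, and put
\begin{gather}
\lambda=\log q',\qquad\tau=\frac{\min(\lambda,L)}q,\qquad R=\{1\le m\le\min(n,q'/2):\ q\mid m\},\label{eq:param}\\
\Pi_n(\varphi)=\sum_{m\in R}Y_m\log\frac{q'}m,\qquad\Delta_n(\varphi)=\tau\min\Bigl(1,\frac\lambda{\sqrt L}\Bigr).
\end{gather}

\begin{theorem}\label{thm:moving}
Let $x_j=e^{2\pi i\varphi_j}$, where $\varphi_1,\dots,\varphi_d$ are irrational and may depend on $n$. Suppose that the limits
\[
\gamma_{j\ell}(a,b)=\lim_{n\to\infty}\min\Bigl\{1,\ \frac1L\log\frac1{\|a\varphi_j+b\varphi_\ell\|}\Bigr\}\qquad(a,b\in\Z)
\]
exist and that $\gamma_{j\ell}(a,0)=0$ for $a\ne0$. (This holds for all fixed irrational angles.) Let $(N_j)$ be a centered Gaussian vector in $\C^d$, independent of $(Y_m)$, with
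\begin{equation}\label{eq:gammacov}
\E{N_j\overline{N_\ell}}=\sum_{a,b\ge1}\frac{\gamma_{j\ell}(a,-b)}{ab},\qquad
\E{N_jN_\ell}=\sum_{a,b\ge1}\frac{\gamma_{j\ell}(a,b)}{ab}.
\end{equation}
\begin{enumerate}[\upshape(a)]
\item The difference of the joint distribution functions of
\[
\bigl(\log|Z_{n,1}(x_j)|\bigr)_{j\le d}\qquad\text{and}\qquad\bigl(\sqrt{\theta L}\,\Re N_j-\Pi_n(\varphi_j)\bigr)_{j\le d}
\]
tends to zero uniformly on $\R^d$.
\item We have $\bigl(\log Z_{n,1}(x_j)/\sqrt{\theta L}\bigr)_{j\le d}\dto(N_j)_{j\le d}$ if and only if $\Delta_n(\varphi_j)\to0$ for every $j$.
\item For $d=1$, statement {\upshape(a)} holds with $\Re N_1\sim\mathcal N(0,\pi^2/12)$ without any assumption on the limits $\gamma_{11}$. It therefore holds uniformly over all irrational $\varphi_1$.
\end{enumerate}
\end{theorem}

For example, suppose that $\log q_{k+1}/q_k\to\beta\in(0,\infty)$ along a subsequence. Along the corresponding $n=q_{k+1}$, the variable $-\log|Z_{n,1}(x)|/\log n$ converges in law to a sum of a Poisson$(\theta\beta)$ number of independent uniform variables on $[0,1]$. As a second example, let $\varphi_1$ be fixed and of finite type, and let $\|\varphi_1-\varphi_2\|=n^{-\alpha+o(1)}$ with $0<\alpha<1$. Then the CLT in (b) holds, and the real parts have limiting correlation $\alpha$. The imaginary part, whose summands are bounded, is related to eigenvalue counts in arcs. These were studied by Wieand \cite{W1,W2} and, on mesoscopic scales, by Bahier \cite{Ba1}.

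Theorems~\ref{thm:one} and~\ref{thm:many} follow from results on the multiplicative class functions of Dehaye and Zeindler \cite{DeZ}. We use them in the form of \cite[Definition~4.1]{DZ}.

\begin{definition}
Let $f:\T\to\C$ be real analytic and not identically zero. Let $z_{m,k}$ be i.i.d.\ copies of $z$, independent of $\sigma$. We put
\[
W^{1,n}_z(f)(x)=\prod_{m=1}^n\prod_{k=1}^{C_m}f(x^mz_{m,k}),\qquad
W^{2,n}_z(f)(x)=\prod_{m=1}^n\prod_{k=1}^{C_m}f(x^mT_{m,k}).
\]
Their logarithms are the sums of the principal logarithms of the factors.
\end{definition}

The results for these functions are stated in Section~\ref{sec:results}. They do not require the zeros of $f$ to be roots of unity.

As in \cite{HKOS,Z,DZ}, we use the Feller coupling to pass to Poisson variables. For discrete $z$, those papers cut out the singularities at a scale $n^{-\gamma}$ that the orbit never reaches, which is where finite type is used. We cut at the much larger scale $(\log n)^{-3}$, and ask only that the orbit is unlikely to reach it at a time which is a cycle length. The splitting in Theorem~\ref{thm:moving} is in the spirit of the major and minor arcs used by Cook and Zeitouni \cite{CZ}.

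Section~\ref{sec:prelim} recalls the Feller coupling and analyses non-resonance. Section~\ref{sec:CLT} proves a general CLT on the symmetric group and its converse. Section~\ref{sec:results} deduces the results above.

\section{Preliminaries}\label{sec:prelim}

We write $X\ll Y$ for $X=O(Y)$, and $\OP,\oP$ for bounds in probability. Constants may depend on $\theta$, on $d$, and on fixed laws and functions. Throughout,
\[
L=\log n,\qquad\delta=L^{-3},\qquad I(a,t)=\{u\in\T:|u-a|\le t\},
\]
and $\int_\T$ denotes integration against the uniform probability measure.

\subsection{The Feller coupling}

The Feller coupling \cite{ABT} realizes the cycle counts $C_m$ and the Poisson variables $Y_m$ on one probability space, in such a way that
\begin{equation}\label{eq:feller}
\E{|C_m-Y_m|}\ll\frac1n+\frac1n\Bigl(\frac{n-m+1}n\Bigr)^{\theta-1}\qquad(1\le m\le n).
\end{equation}
For this bound see \cite{BD} or \cite[Lemmas~2.3 and~2.4]{DZ}. We call a pair $(m,k)$ \emph{unmatched} if $m\le n$ and $\min(C_m,Y_m)<k\le\max(C_m,Y_m)$.

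\begin{lemma}\label{lem:feller}
If $p_1,\dots,p_n\in[0,1]$ have average $p$, then
\[
\sum_{m\le n}p_m\E{|C_m-Y_m|}\ll p^{\min(1,\theta)} .
\]
In particular, there are $\OP(1)$ unmatched pairs.
\end{lemma}

\begin{proof}
For $\theta\ge1$ this is immediate. For $\theta<1$, the terms with $n-m+1\le pn$ contribute $O(p^\theta)$ by \eqref{eq:feller} and $p_m\le1$. The other terms contribute $O(p^{\theta-1}\cdot p)$.
\end{proof}

\subsection{Random walks on the circle}\label{sec:walks}

Let $w$ be a $\T$-valued random variable, and let $U_m$ be a product of $m$ independent copies of $w$. Put
\[
c_k=\E{w^k},\qquad\psi_k=|1-c_k|=\psi_{-k},\qquad\nu_n=\sum_{m=1}^n\frac1m\,\Pb{U_m\in\cdot\,}.
\]
If $\psi_k=0$ for some $k\ge1$, then $w$ has an atom at a $k$-th root of unity, and so $\Pb{U_k=1}>0$. We also need the inequality
\begin{equation}\label{eq:subadd}
\sqrt{\psi_{k+l}}\le\sqrt{\psi_k}+\sqrt{\psi_l}\qquad(k,l\in\Z),
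\end{equation}
which is classical for negative definite functions \cite{BF}. It follows from
\[
1-c_{k+l}=(1-c_k)+(1-c_l)-\E{(1-w^k)(1-w^l)},
\]
the Cauchy--Schwarz inequality and $\E{|1-w^k|^2}\le2\psi_k$.

\begin{lemma}\label{lem:elem}
Let $|c|\le1$ and $\psi=|1-c|$.
\begin{enumerate}[\upshape(a)]
\item With an absolute constant, $\sum_{m\le n}c^m/m=\min\{L,\log(1/\psi)\}+O(1)$.
\item If $0\le1-\eta\le r\le1$ and $\psi>0$, then
\[
|\log(1-rc)-\log(1-(1-\eta)c)|\le3\log(1+\eta/\psi).
\]
\item If $0\le\xi\le\eta/2\le1/4$ and $\psi+\xi>0$, then
\[
\frac12\log\Bigl(1+\frac{\eta^2}{12(\psi+\xi)}\Bigr)\le\log\frac{|1-(1-\eta)c|}{|1-(1-\xi)c|}+\eta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le t\le1$, the number $|1-(1-t)c|$ is at least $t$ and differs from $\psi$ by at most $t$. Hence
\begin{equation}\label{eq:twosided}
(\psi+t)/3\le|1-(1-t)c|\le\psi+t .
\end{equation}
For (a), put $r=1-1/n$. The sum differs from $-\log(1-rc)$ by at most $\sum_{m\le n}(1-r^m)/m+\sum_{m>n}r^m/m\le2$, and we apply \eqref{eq:twosided}. In (b), the left side is at most $\int_0^\eta|1-(1-t)c|^{-1}dt$, and \eqref{eq:twosided} applies again.

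For (c), put $r_0=1-\eta$, $r=1-\xi$ and $g(s)=|1-sc|^2/s=s^{-1}-2\Re c+s|c|^2$. Then
\[
g(r_0)-g(r)=(r-r_0)\Bigl(\frac1{rr_0}-|c|^2\Bigr)\ge\frac{\eta^2}2,\qquad g(r)\le2(\psi+\xi)^2\le6(\psi+\xi).
\]
The left side of (c) is therefore at most $\frac12\log(g(r_0)/g(r))$. It remains to note that $\frac12\log(r/r_0)\le\eta$.
\end{proof}

We pass between arcs and Fourier coefficients with the normalized Fej\'er kernel $F_K(u)=|K^{-1}\sum_{k=0}^{K-1}u^k|^2$. It takes values in $[0,1]$ and satisfies
\begin{equation}\label{eq:kernel}
F_K\ge1/4\ \text{ on }I(1,1/K),\qquad F_{2K}\le1/K\ \text{ outside }I(1,K^{-1/2}).
\end{equation}
Write $\langle g_k\rangle_K=K^{-1}\sum_{|k|<K}(1-|k|/K)g_k$. These weights sum to one, and $F_K(u)=\langle u^k\rangle_K$. Thus for summable $\omega_m\ge0$ and $a\in\T$,
\begin{equation}\label{eq:fejer}
\sum_{m\ge1}\omega_m\E{F_K(\bar aU_m)}=\Bigl\langle\bar a^k\sum_{m\ge1}\omega_mc_k^m\Bigr\rangle_K .
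\end{equation}
For non-negative $g_k$ we have
\begin{equation}\label{eq:weights}
\langle g_k\rangle_{2K}\ge\frac1{4K}\sum_{|k|\le K}g_k .
\end{equation}

The next proposition gives non-resonance its probabilistic meaning. Put
\[
V(K,\eta)=\frac1K\sum_{k=1}^K\log\Bigl(1+\frac\eta{\psi_k}\Bigr).
\]

\begin{proposition}\label{prop:equiv}
The following statements are equivalent.
\begin{enumerate}[\upshape(i)]
\item $w$ is non-resonant.
\item $\Pb{U_m=1}=0$ for all $m\ge1$, and $\lim_{\eta\to0}\limsup_{K\to\infty}V(K,\eta)=0$.
\item $\nu_n(I(1,n^{-\eps}))\to0$ for every $\eps>0$.
\end{enumerate}
If they hold, then
\begin{equation}\label{eq:avoid}
\lim_{m_0\to\infty}\ \limsup_{n\to\infty}\ \sup_{a\in\T}\ (\nu_n-\nu_{m_0})\bigl(I(a,L^{-2})\bigr)=0 .
\end{equation}
\end{proposition}

\begin{proof}
For $0<r<1$ put $\Lambda_r(k)=-\log|1-rc_k|=\Re\sum_mr^mc_k^m/m$. As in Wiener's lemma, $K^{-1}\sum_{k=1}^Ku^k\to\mathbf 1_{\{u=1\}}$ and dominated convergence give
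\begin{equation}\label{eq:wiener}
\frac1K\sum_{k=1}^K\Lambda_r(k)\longrightarrow p(r):=\sum_{m\ge1}\frac{r^m}m\Pb{U_m=1}.
\end{equation}

\emph{(i) implies (ii).} Averaging Lemma~\ref{lem:elem}(c) with $\xi=0$ over $c_1,\dots,c_K$ gives
\[
0\le\tfrac12\limsup_{K\to\infty}V(K,\eta^2/12)\le\eta-p(1-\eta).
\]
The function $p$ is non-negative and non-decreasing. Letting $\eta\to0$ gives $p\equiv0$ and the assertion on $V$.

\emph{(ii) implies (i).} By Lemma~\ref{lem:elem}(b), the averages of $-\log\psi_k$ and of $\Lambda_{1-\eta}(k)$ over $1\le k\le K$ differ by at most $3V(K,\eta)$. Now use \eqref{eq:wiener} with $p\equiv0$.

\emph{(ii) implies \eqref{eq:avoid} and (iii).} Fix $\eta\in(0,1)$, let $n>m_0\ge3/\eta$, and put
\[
\omega_m=\frac{(1-1/n)^m-(1-\eta)^m}m\ge0 .
\]
For $m_0<m\le n$ we have $m\omega_m\ge\frac14-e^{-3}\ge\frac15$. Take $K=\lfloor L^2\rfloor$ in \eqref{eq:fejer}. For $k=0$ use $\sum_m\omega_m\le L$, and for $k\ne0$ use Lemma~\ref{lem:elem}(b). With \eqref{eq:kernel} this gives
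\[
(\nu_n-\nu_{m_0})\bigl(I(a,L^{-2})\bigr)\le20L/K+120\,V(K,\eta),
\]
which proves \eqref{eq:avoid}. Statement (iii) follows because $\nu_{m_0}(\{1\})=0$.

\emph{(iii) implies (ii).} It is clear that $\Pb{U_m=1}=0$ for all $m$, so $\psi_k>0$ for $k\ne0$. We first treat the truncated average
\[
V^*(K,\eta)=\frac1K\sum_{k=1}^K\log\Bigl(1+\frac\eta{\psi_k+K^{-8}}\Bigr).
\]
Let $\xi=K^{-8}$. By \eqref{eq:kernel}, \eqref{eq:fejer} and (iii),
\[
\langle\Lambda_{1-\xi}(k)\rangle_{2K}\le\nu_{K^9}\bigl(I(1,K^{-1/2})\bigr)+\frac{8\log K}K+\sum_{m>K^9}\frac{(1-\xi)^m}m\longrightarrow0 .
\]
Also $\langle\Lambda_{1-\eta}(k)\rangle_{2K}\ge0$ by \eqref{eq:fejer}. Apply $\langle\,\cdot\,\rangle_{2K}$ to Lemma~\ref{lem:elem}(c) and use \eqref{eq:weights}. The result is
\begin{equation}\label{eq:truncated}
\limsup_{K\to\infty}V^*(K,\eta^2/12)\le8\eta\qquad(0<\eta\le1/2).
\end{equation}
To remove the truncation, we show that for every $K\ge2$ there is $K'\ge K$ with
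\begin{equation}\label{eq:transfer}
V(K,\eta^2/100)\le4V^*(K',\eta)\qquad(0<\eta\le1).
\end{equation}
Together with \eqref{eq:truncated}, this proves (ii).

Let $q$ minimize $\psi_k$ over $1\le k\le K$. If $\psi_q\ge K^{-8}$, then $V^*(K,\eta)\ge V(K,\eta/2)$ and we take $K'=K$. Otherwise $q$ is an approximate period of $(\psi_k)$, and we use it to repeat the small values on a longer range. Put
\[
H=\psi_q^{-1/4}>K^2,\qquad Q=q\lceil K/q\rceil\in[K,2K),\qquad J=\lfloor H/K\rfloor,\qquad K'=JQ .
\]
Then $K'\ge H/2\ge K$. The integers $k+jQ$ with $1\le k\le K$ and $0\le j<J$ are distinct and at most $K'$. Since $jQ/q\le H$ and $\psi_q\le\psi_k\le2$, inequality \eqref{eq:subadd} gives
\[
\sqrt{\psi_{k+jQ}}\le\sqrt{\psi_k}+H\sqrt{\psi_q}=\sqrt{\psi_k}+\psi_q^{1/4}\le3\psi_k^{1/4}.
\]
Moreover $(K')^{-8}\le(2/H)^8\le H^{-2}\le\sqrt{\psi_k}$. Using $\log(1+y)\ge\frac12\log(1+y^2)$, we obtain
\[
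V^*(K',\eta)\ge\frac1Q\sum_{k=1}^K\log\Bigl(1+\frac\eta{10\sqrt{\psi_k}}\Bigr)\ge\frac14V(K,\eta^2/100).
\]
This is \eqref{eq:transfer}.
\end{proof}

We next bound the mass of arcs at all scales. Note that $\log(6/\psi_k)\ge1$, and put
\[
\Phi(K,L)=\frac1K\sum_{|k|<K}\min\{L,\log(6/\psi_k)\}.
\]

\begin{lemma}\label{lem:arcs}
For every $w$ and all $n\ge3$, $K\ge1$ and $a\in\T$,
\begin{equation}\label{eq:arcs}
\nu_n(I(a,1/K))\ll\Phi(K,L)\ll\nu_n\bigl(I(1,K^{-1/2})\bigr)+1+L/K .
\end{equation}
If $w$ is non-resonant, then for $K\ge1$ and $0<t\le1$,
\begin{equation}\label{eq:goodarcs}
\sum_{k=1}^K\log(6/\psi_k)\ll K,\qquad\sup_{a\in\T}\nu_n(I(a,t))\ll tL+1 .
\end{equation}
\end{lemma}

\begin{proof}
Take $\omega_m=m^{-1}\mathbf 1_{\{m\le n\}}$ in \eqref{eq:fejer}. By Lemma~\ref{lem:elem}(a),
\[
\int F_K(\bar au)\,d\nu_n(u)=\bigl\langle\bar a^k\min\{L,\log(6/\psi_k)\}\bigr\rangle_K+O(1).
\]
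The first inequality in \eqref{eq:arcs} follows from \eqref{eq:kernel} and $\Phi\ge1$. For the second, take $a=1$, replace $K$ by $2K$, and use \eqref{eq:kernel} and \eqref{eq:weights}. The first bound in \eqref{eq:goodarcs} is immediate from the definition of non-resonance. It gives $\Phi(K,L)\ll L/K+1$, and we choose $K=\lfloor1/t\rfloor$.
\end{proof}

For a resonant walk we will need times at which a bounded number of very close returns to $1$ is as important as all other visits together.

\begin{lemma}\label{lem:resonant}
Suppose that $w$ is resonant and $\Pb{U_m=1}=0$ for all $m$. Then there are $\kappa>0$ and a sequence of pairs of integers $(t,n)$, both tending to infinity, along which $L\le t^{3/2}$, $\nu_n(I(1,e^{-t}))\ge\kappa$, and
\begin{equation}\label{eq:profile}
\sup_{a\in\T}\nu_n(I(a,e^{-s}))\ll(t/s)^{3/2}+e^{-s}L\qquad(s=1,\dots,t).
\end{equation}
\end{lemma}

\begin{proof}
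By Proposition~\ref{prop:equiv}, there are $\eps,\kappa>0$ such that $\nu_n(I(1,n^{-\eps}))\ge\kappa$ for infinitely many $n$. For an integer $t\ge1$, let $n_t$ be the least $n\ge3$ with $\nu_n(I(1,e^{-t}))\ge\kappa$, and put $L_t=\log n_t$. These numbers are finite and non-decreasing. They tend to infinity, because $\nu_n(\{1\})=0$ for each $n$.

For infinitely many $t$ we have $L_t\le(t+1)/\eps$, so $\liminf L_t/t^{3/2}=0$. Hence there are infinitely many $t$ with
\begin{equation}\label{eq:record}
L_t\le t^{3/2}\qquad\text{and}\qquad L_t/t^{3/2}\le L_s/s^{3/2}\quad(1\le s\le t).
\end{equation}
We take these $t$ and $n=n_t$.

The bound \eqref{eq:profile} is trivial for $s\le2$. For $3\le s\le t$, put $K=\lfloor e^s\rfloor$ and $v=\lfloor(s-1)/2\rfloor\ge s/4$, so that $K^{-1/2}\le e^{-v}$. By the minimality of $n_v$ we have $\nu_{n_v}(I(1,e^{-v}))\le\kappa+2$. Thus \eqref{eq:arcs} gives $\Phi(K,L_v)\ll1+L_v/K$. Since $\Phi(K,L)/L$ is non-increasing in $L$,
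\[
\nu_n(I(a,e^{-s}))\ll\Phi(K,L_t)\le\frac{L_t}{L_v}\Phi(K,L_v)\ll\frac{L_t}{L_v}+\frac{L_t}K .
\]
By \eqref{eq:record}, $L_t/L_v\le(4t/s)^{3/2}$.
\end{proof}

\subsection{Irrational rotations}

We use two classical facts. If $q<q'$ are consecutive continued fraction denominators of $\varphi$, and $p/q$ is the convergent, then
\begin{equation}\label{eq:cf}
\frac1{2q'}\le|q\varphi-p|\le\frac1{q'},\qquad\|m\varphi\|\ge|q\varphi-p|\quad(1\le m<q');
\end{equation}
see \cite{Kh}. The second fact is the Denjoy--Koksma inequality \cite[Chapter~VI]{He}. If $x=e^{2\pi i\varphi}$, if $g:\T\to\R$ has total variation $\operatorname{TV}(g)$, and if $Q$ is a continued fraction denominator of $\varphi$, then for every $M$
\begin{equation}\label{eq:DK}
\Bigl|\sum_{m=M+1}^{M+Q}g(x^m)-Q\int_\T g\Bigr|\le\operatorname{TV}(g).
\end{equation}

\begin{lemma}\label{lem:rotation}
With the notation \eqref{eq:param}, the following statements hold for large $n$, uniformly in irrational $\varphi$.
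\begin{enumerate}[\upshape(a)]
\item We have $\sum_{m\in R}1/m\le2\tau$. If $\tau\ge\eps>0$ and $n\ge n_0(\eps)$, then the sum of $1/m$ over those $m\in R$ with $\log(q'/m)\ge\lambda/2$ is at least $\tau/3$.
\item For $m\in R$, $\ \log(1-x^{-m})=-\log(q'/m)+O(\log L)$.
\item The set $D=\{m\le n:\ m\notin R,\ |1-x^m|\le\delta\}$ satisfies $\sum_{m\in D}1/m\ll1/L$.
\item For $g:\T\to\C$ of bounded variation,
\[
\sum_{m\le n}\frac1m\Bigl(g(x^{-m})-\int_\T g\Bigr)\ll\operatorname{TV}(g)\,(\log L+\tau).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\lambda_*=\min(\lambda,L)\ge2\log L$. The whole sum is at most $(1+\lambda_*)/q\le2\tau$. The multiples of $q$ up to $e^{\lambda_*/2}$ belong to $R$, satisfy $\log(q'/m)\ge\lambda/2$, and contribute at least $(\lambda_*/2-\log q)/q$. If $\tau\ge\eps$, then $q\le\lambda_*/\eps$, and so $\log q\le\lambda_*/6$ for large $n$.

(b) For $m\in R$, \eqref{eq:cf} gives $m/(2qq')\le\|m\varphi\|\le m/(qq')$. Also $\log q\le2\log L$.

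(c) If $m\le q'/2$ and $q\nmid m$, then $\|m\varphi\|\ge1/q-m/(qq')\ge1/(2L^2)$, so $m\notin D$. Divide the integers $m>q'/2$ into blocks of length $q'$. Within a block the points $m\varphi$ are $1/(2q')$-separated modulo one, by \eqref{eq:cf}. Each block therefore contains $O(\delta q'+1)$ elements of $D$. Summing over the blocks gives $O((\delta+1/q')L)=O(1/L)$.

(d) We may assume that $\int_\T g=0$ and $\operatorname{TV}(g)=1$, so that $|g|\le1$. By \eqref{eq:DK}, a sum of $t$ consecutive terms $g(x^{-m})$ is $O(t/Q+Q)$ for $Q\in\{q,q'\}$. Partial summation gives
\[
\sum_{Q<m\le M}\frac{g(x^{-m})}m\ll1+\frac{\log M}Q .
\]
Use this with $(Q,M)=(q,\min(n,q'))$ and with $(Q,M)=(q',n)$. The terms with $m\le q$ contribute $O(\log L)$.
\end{proof}

\section{Limit Theorems for the Symmetric Group}\label{sec:CLT}

\subsection{Poisson sums}

The following lemma is a special case of the classical convergence theory of infinitely divisible laws. We include the short proof.

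\begin{lemma}\label{lem:poisson}
Let $X_n$ be the sum of the points of a Poisson process on $\R^p$ with finite intensity measure $\kappa_n$.
\begin{enumerate}[\upshape(a)]
\item If $\kappa_n$ is supported within distance $o(1)$ of the origin and $\int vv^T\,d\kappa_n(v)\to\Sigma$, then $X_n-\E{X_n}\dto\mathcal N(0,\Sigma)$.
\item If $p=1$ and $X_n-a_n$ converges to a normal law, possibly degenerate, then $\kappa_n(\{|v|\ge\eps\})\to0$ for every $\eps>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The characteristic function of $X_n$ is $\exp\int(e^{i\xi\cdot v}-1)\,d\kappa_n(v)$, and (a) follows by Taylor expansion. In (b), taking moduli shows that $\chi_n(\xi)=\int(1-\cos\xi v)\,d\kappa_n(v)$ converges locally uniformly to a multiple of $\xi^2$. Hence, uniformly for $\xi\in[0,1]$,
\[
2\int(1-\cos\xi v)^2\,d\kappa_n(v)=4\chi_n(\xi)-\chi_n(2\xi)\longrightarrow0 .
\]
Integrate over $\xi$, and note that $\int_0^1(1-\cos\xi v)^2d\xi$ is bounded away from zero for $|v|\ge\eps$.
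\end{proof}

\begin{definition}
A function $h:\T\to\C\cup\{-\infty\}$ is \emph{admissible} if there is a finite non-empty set $\cA\subset\T$ outside of which $h$ is finite and continuously differentiable, with $|h'(u)|\ll1/\varrho(u)$. Here $\varrho(u)$ is the distance from $u$ to $\cA$, and derivatives are taken in the angle.
\end{definition}

Outside $\cA$ we then have $|h|\ll\log(3/\varrho)$. For large $n$, let $h^\delta$ be the continuous function that agrees with $h$ outside the arcs $I(a,\delta)$, $a\in\cA$, and is affine in the angle on each of these arcs. Directly from the definition,
\begin{equation}\label{eq:cutoff}
\begin{gathered}
|h^\delta|\ll\log\frac3{\max(\varrho,\delta)}\ll\log L,\qquad\operatorname{TV}(h^\delta)\ll\log L,\\
\int_\T|h-h^\delta|\ll\delta\log L,\qquad\|(h^\delta)'\|_2\ll\delta^{-1/2}\log L .
\end{gathered}
\end{equation}

Given admissible $h_1,\dots,h_d$ and $u\in\T^d$, write $\mathbf h(u)=(h_j(u_j))_{j\le d}$, and define $\mathbf h^\delta$ in the same way. Let $\mu$ be a probability measure on $\T^d$ with uniform marginals. We denote by $N(\mu,\mathbf h)$ the centered Gaussian vector in $\C^d=\R^{2d}$ whose matrix of second moments is that of $\mathbf h$ under $\mu$.

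\begin{lemma}\label{lem:gauss}
Let $\mu_n$ be finite measures on $\T^d$. Suppose that $\mu_n/L$ converges weakly to a probability measure $\mu$ with uniform marginals, and that $\int|\mathbf h^\delta|^4d\mu_n\ll L$. Let $X_n$ be the sum of $\mathbf h^\delta$ over a Poisson process of intensity $\theta\mu_n$. Then
\[
\frac{X_n-\E{X_n}}{\sqrt{\theta L}}\dto N(\mu,\mathbf h).
\]
\end{lemma}

\begin{proof}
A product of two real coordinates of $\mathbf h^\delta$ is bounded in $L^2(\mu_n/L)$, and hence uniformly integrable. It converges locally uniformly to the corresponding product for $\mathbf h$ on the open set where no $u_j$ lies in the singular set of $h_j$. This open set has full $\mu$-measure, and $\mathbf h$ is continuous on it. So the second moments of $\mathbf h^\delta$ under $\mu_n/L$ converge to those of $\mathbf h$ under $\mu$. Since $|\mathbf h^\delta|=o(\sqrt L)$, Lemma~\ref{lem:poisson}(a) applies.
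\end{proof}

\subsection{A multi dimensional central limit theorem}\label{sec:multi}

Let $y$ and $w$ be $\T^d$-valued random variables. We now let $U_m$ be the coordinatewise product of $y$ and $m$ copies of $w$, all independent. Let $U_{m,k}$ be independent copies of $U_m$, independent of the Feller coupling, and put
\[
A_n=\sum_{m=1}^n\sum_{k=1}^{C_m}\mathbf h(U_{m,k}),\qquad B_n=\sum_{m=1}^n\sum_{k=1}^{Y_m}\mathbf h(U_{m,k}),\qquad\mu_n=\sum_{m=1}^n\frac1m\Pb{U_m\in\cdot\,}.
\]
The points appearing in $B_n$ form a Poisson process of intensity $\theta\mu_n$. For the rest of this section we assume that
\begin{equation}\label{eq:finite}
\mathbf h(U_m)\text{ is almost surely finite for every }m\ge1 .
\end{equation}

Let $\mu$ be the convolution of the law of $y$ with the Haar probability measure on the smallest closed subgroup of $\T^d$ that carries $w$. For a character $\chi$ of $\T^d$,
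\begin{equation}\label{eq:mu}
\int\chi\,d\mu=\begin{cases}\E{\chi(y)}&\text{if }\chi(w)=1\text{ a.s.},\\0&\text{otherwise.}\end{cases}
\end{equation}
Since $\E{\chi(U_m)}=\E{\chi(y)}\E{\chi(w)}^m$, both $\mu_n/L$ and $\frac1n\sum_{m\le n}\Pb{U_m\in\cdot\,}$ converge weakly to $\mu$.

\begin{lemma}\label{lem:AB}
If $\mu$ has uniform marginals, then $A_n-B_n=\OP(1)$.
\end{lemma}

\begin{proof}
The set $\{|h_j|>M\}$ is contained in a closed neighborhood of the singular set of $h_j$, whose length tends to zero as $M\to\infty$. By weak convergence,
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\frac1n\sum_{m\le n}\Pb{|\mathbf h(U_m)|>M}=0 .
\]
By Lemma~\ref{lem:feller}, the probability that $|\mathbf h(U_{m,k})|>M$ for some unmatched pair tends to zero in the same double limit. There are $\OP(1)$ unmatched pairs.
\end{proof}

\begin{theorem}\label{thm:CLT}
Suppose that for each $j$, either $w_j$ is non-resonant or $y_j$ is uniform. Then $\mu$ has uniform marginals, and
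\[
\frac{A_n-\theta L\int\mathbf h\,d\mu}{\sqrt{\theta L}}\dto N(\mu,\mathbf h).
\]
\end{theorem}

\begin{proof}
The marginals are uniform by \eqref{eq:mu}, so by Lemma~\ref{lem:AB} we may consider $B_n$. Let $\mu_{n,j}$ be the $j$-th marginal of $\mu_n$. It is an average of rotations of the measure $\nu_n$ belonging to $w_j$. If $w_j$ is non-resonant, then $\mu_{n,j}$ therefore satisfies \eqref{eq:avoid} and the arc bound in \eqref{eq:goodarcs}. If $y_j$ is uniform, then $\mu_{n,j}$ is a multiple of the uniform measure, and both bounds are obvious.

\emph{Truncation.} Define $B_n^\delta$ like $B_n$, with $\mathbf h^\delta$ in place of $\mathbf h$. For fixed $m_0$, the terms with $m\le m_0$ contribute $\OP(\log L)$ to $B_n-B_n^\delta$, by \eqref{eq:finite}. A term with $m>m_0$ contributes only if one of the coordinates of $U_{m,k}$ is within $\delta$ of a singular point. By \eqref{eq:avoid}, the upper limit of the expected number of such terms tends to zero as $m_0\to\infty$. Hence $B_n-B_n^\delta=\oP(\sqrt L)$.

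\emph{Fluctuations.} By \eqref{eq:cutoff} and \eqref{eq:goodarcs},
\[
\int|h_j^\delta|^4d\mu_{n,j}\ll L+\sum_{1\le s\le3\log L}s^3\mu_{n,j}(\{\varrho\le e^{-s}\})\ll L+\sum_{1\le s\le3\log L}s^3(e^{-s}L+1)\ll L .
\]
Thus Lemma~\ref{lem:gauss} applies to $B^\delta_n$.

\emph{The mean.} Write $h_j^\delta(u)=\sum_k\alpha_ku^k$ and $c_k=\mathbb E[w_j^k]$. Then
\[
\int h_j^\delta\,d\mu_{n,j}=\sum_{k\in\Z}\alpha_k\,\mathbb E[y_j^k]\sum_{m\le n}\frac{c_k^m}m .
\]
The term $k=0$ is $L\int_\T h_j+O(1)$, and the other terms vanish if $y_j$ is uniform. Suppose that $w_j$ is non-resonant. The bound on the variation gives $|\alpha_k|\ll(\log L)/|k|$. By Lemma~\ref{lem:elem}(a), \eqref{eq:goodarcs} and partial summation, the terms with $1\le|k|\le L^6$ contribute
\[
\ll\log L\sum_{1\le k\le L^6}\frac{\log(6/\psi_k)}k\ll\log^2L .
\]
By the Cauchy--Schwarz inequality, the remaining terms contribute $\ll L\cdot L^{-3}\|(h_j^\delta)'\|_2=o(1)$. Hence $\mathbb E[B_n^\delta]=\theta L\int\mathbf h\,d\mu+O(\log^2L)$, which completes the proof.
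\end{proof}

\subsection{The converse}

\begin{theorem}\label{thm:converse}
Let $d=1$ and $y\equiv1$. Let $h$ be real and admissible, with $h(u)\le\log|u-1|+O(1)$ on $\T$, and assume \eqref{eq:finite}. Suppose that, for some $a_n\in\R$ and $b_n>0$, either $(A_n-a_n)/L\to0$ in probability or $(A_n-a_n)/b_n\dto\mathcal N(0,1)$. Then $w$ is non-resonant.
\end{theorem}

\begin{proof}
Here $\mu_n=\nu_n$. Since $h(1)=-\infty$, we have $\Pb{U_m=1}=0$ for all $m$. Thus $\psi_k>0$ for $k\ne0$, the measure $\mu$ is uniform, and $A_n-B_n=\OP(1)$.

Under the first hypothesis, Lemma~\ref{lem:poisson}(b) gives $\nu_n(\{|h|\ge\eps L/2\})\to0$ for every $\eps>0$. This implies statement (iii) of Proposition~\ref{prop:equiv}.

Under the second hypothesis, suppose that $w$ is resonant, and work along the pairs $(t,n)$ of Lemma~\ref{lem:resonant}. By \eqref{eq:profile} and $L\le t^{3/2}$, we have $\nu_n(\{\varrho\le e^{-t}\})\ll1$ and
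\[
\int_{\{\varrho>e^{-t}\}}h^2\,d\nu_n\ll L+\sum_{s=1}^ts\,\nu_n(\{\varrho\le e^{-s}\})\ll L+t^{3/2}\sum_{s=1}^ts^{-1/2}\ll t^2 .
\]
So, with probability bounded away from zero, the Poisson process has no point in $\{\varrho\le e^{-t}\}$. The sum over the other points is independent of this event and has variance $O(t^2)$. By Chebyshev's inequality, $B_n$ lies in a deterministic interval of length $O(t)$ with probability bounded away from zero. The same then holds for $A_n$, and the assumed convergence forces $b_n\ll t$.

Pass to a subsequence along which $b_n/t$ converges. Then $(B_n-a_n)/t$ has a normal limit, possibly degenerate. Lemma~\ref{lem:poisson}(b) gives $\nu_n(\{|h|\ge t/2\})\to0$. For large $t$, however, this set contains $I(1,e^{-t})$, which has mass at least $\kappa$. This is a contradiction.
\end{proof}

\section{The Characteristic Polynomial and Multiplicative Class Functions}\label{sec:results}

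For a real analytic $f\not\equiv0$, the principal logarithm $h=\log f$ is admissible. Indeed, let $\cA$ consist of the point $1$, the zeros of $f$ and, if $\Im f\not\equiv0$, the zeros of $\Im f$. Outside $\cA$ we have $h'=f'/f\ll1/\varrho$. Put $m(f)=\int_\T\log f$.

The logarithms of the two class functions have the law of the sum $A_n$ of Section~\ref{sec:multi}, with
\begin{equation}\label{eq:dictionary}
(y,w)=(z,x)\quad\text{for }W^{1,n}_z(f)(x),\qquad(y,w)=(1,xz)\quad\text{for }W^{2,n}_z(f)(x).
\end{equation}
Condition \eqref{eq:finite} says that the class function is almost surely non-zero for every $n$. We then call it \emph{non-vanishing}. This assumption cannot be avoided. If it fails for some $m$, then the probability of the value zero is bounded away from zero for large $n$, because $\Pb{C_m\ge1}\to1-e^{-\theta/m}$.

\subsection{Limit behavior at one point}

We use the following hypotheses for $W^{1,n}$ and $W^{2,n}$ respectively:
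\begin{itemize}
\item[$(H_1)$] the constant $x$ is non-resonant, or $z$ is uniform;
\item[$(H_2)$] $xz$ is non-resonant.
\end{itemize}

\begin{theorem}\label{thm:W1pt}
Let $i\in\{1,2\}$, let $z$ be any $\T$-valued random variable, and suppose that $W_n=W_z^{i,n}(f)(x)$ is non-vanishing.
\begin{enumerate}[\upshape(a)]
\item Under $(H_i)$, the variable $(\log W_n-\theta m(f)L)/\sqrt{\theta L}$ converges in law to the centered Gaussian variable in $\C=\R^2$ with the same second moments as $\log f(u)$ for uniform $u$.
\item Let $i=2$ and $f(1)=0$. If $(\log|W_n|-a_n)/L\to0$ in probability, or if $(\log|W_n|-a_n)/b_n\dto\mathcal N(0,1)$, for some $a_n\in\R$ and $b_n>0$, then $(H_2)$ holds.
\end{enumerate}
\end{theorem}

We claim the converse only in the situation of (b), which includes the characteristic polynomial.

\begin{proof}[Proof of Theorem~\ref{thm:W1pt}]
By \eqref{eq:dictionary}, part (a) is Theorem~\ref{thm:CLT} with $d=1$. Part (b) is Theorem~\ref{thm:converse} for $h=\log|f|$, since $|f(u)|\ll|u-1|$.
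\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We have $Z_{n,z}(x)=W_z^{2,n}(f)(1/x)$ with $f(u)=1-u$, so $w=z/x$. If $\Pb{U_m=1}>0$ for some $m$, then (1) fails by Proposition~\ref{prop:equiv}. Statements (2)--(4) also fail, since $\Pb{Z_{n,z}(x)=0}$ does not tend to zero.

Otherwise Theorem~\ref{thm:W1pt} applies. In $L^2(\T)$,
\begin{equation}\label{eq:series}
\log|1-u|=-\sum_{a\ne0}\frac{u^a}{2|a|},\qquad\arg(1-u)=-\sum_{a\ne0}\frac{u^a}{2ia}.
\end{equation}
These functions have mean zero and second moment $\pi^2/12$, and they are orthogonal. Part (a) therefore shows that (1) implies (2). Clearly (2) implies (3) and (4), and each of these implies (1) by part (b).
\end{proof}

\begin{remark}
In \cite[Theorem~4.2]{DZ}, the CLT for $W^{1,n}$ is also stated for $z$ with a bounded, Riemann integrable density and any $x$ that is not a root of unity. With the centering $\theta m(f)L$, this case does need an arithmetic assumption. Take $f(u)=1-u$ and the smooth density with $\E{z^k}=2^{-|k|}$. Then $\Re B_n$ has variance $O(L)$ and, by Lemma~\ref{lem:elem}(a), mean
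\[
-\theta\sum_{k\ge1}\frac{2^{-k}}k\min\Bigl\{L,\log\frac1{|1-x^k|}\Bigr\}+O(1).
\]
If $0<|1-x^k|\le\exp(-8^k)$ for infinitely many $k$, then the choice $L\sim8^k$ shows that this mean is not $O(\sqrt L)$. By Lemma~\ref{lem:AB}, $\Re A_n/\sqrt L$ is not tight.
\end{remark}

\subsection{Behavior at different points}

The class functions at $x_1,\dots,x_d$ are defined jointly by using i.i.d.\ copies of the whole vector $(z_1,\dots,z_d)$. Then \eqref{eq:dictionary} holds coordinatewise and determines the measure $\mu$ in \eqref{eq:mu}.

\begin{theorem}\label{thm:Wdpt}
Let $i\in\{1,2\}$ and let $(z_1,\dots,z_d)$ have any law on $\T^d$. Suppose that each pair $(z_j,x_j)$ satisfies $(H_i)$ and that each $W^{i,n}_{z_j}(f_j)(x_j)$ is non-vanishing. Then, with $h_j=\log f_j$,
\[
\left(\frac{\log W^{i,n}_{z_j}(f_j)(x_j)-\theta m(f_j)L}{\sqrt{\theta L}}\right)_{j\le d}\dto N(\mu,\mathbf h).
\]
\end{theorem}

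\begin{proof}
This is Theorem~\ref{thm:CLT} with the choice \eqref{eq:dictionary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
If \eqref{eq:vector} converges, then each coordinate satisfies statement (4) of Theorem~\ref{thm:one}, so each $w_j$ is non-resonant. Conversely, if each $w_j$ is non-resonant, then the determinants are non-vanishing by Proposition~\ref{prop:equiv}, and Theorem~\ref{thm:Wdpt} gives a Gaussian limit.

The group $\Gamma_{j\ell}$ meets the coordinate axes only in zero. It therefore has rank at most one, and a non-zero generator $(a,b)$ has $ab\ne0$. By \eqref{eq:mu}, $\int u_j^ru_\ell^s\,d\mu$ is $1$ for $(r,s)\in\Gamma_{j\ell}$ and $0$ otherwise. Since $\mu$ has uniform marginals, the series \eqref{eq:series} converge in $L^2(\mu)$ and may be multiplied and integrated termwise. If $\Gamma_{j\ell}$ is trivial, all covariances between $N_j$ and $N_\ell$ vanish. Otherwise the second moments of two real parts, of two imaginary parts, and of one of each are
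\[
\sum_{k\ne0}\frac1{4k^2|ab|}=\frac{\pi^2}{12|ab|},\qquad-\sum_{k\ne0}\frac1{4k^2ab}=-\frac{\pi^2}{12ab},\qquad\sum_{k\ne0}\frac1{4i|ka|kb}=0 .
\]
Division by $\pi^2/12$ gives the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
We use the notation of Section~\ref{sec:walks} with $w=z/x$.

(a) By \eqref{eq:cf}, the stated condition on $\varphi$ is equivalent to $|1-x^k|^{1/k}\to1$. If $w$ is non-resonant, then $\psi_k^{1/k}\to1$. The condition follows, because $\psi_{\rho k}=|1-x^{\rho k}|\le\rho|1-x^k|$.

Conversely, if $x$ satisfies the condition, then so does $x^\rho$. For the angle $\rho\varphi$ we then have $\tau\le(\log q')/q\to0$. For large $n$, the inequality $|U_m-1|\le n^{-\eps}$ implies $|1-x^{\rho m}|=|1-U_m^\rho|\le\delta$. Lemma~\ref{lem:rotation}(a) and (c), applied to $\rho\varphi$, give $\nu_n(I(1,n^{-\eps}))\ll\tau+1/L\to0$. So $w$ is non-resonant by Proposition~\ref{prop:equiv}. The assertion on independence follows from Theorem~\ref{thm:many}.

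(b) Here $|c_k|<1$ for $k\ne0$, and $c_k\to0$ by the Riemann--Lebesgue lemma. Hence $\log\psi_k$ is finite and tends to zero. For a common uniform $z$, we have $(a,b)\in\Gamma_{j\ell}$ exactly when $b=-a$ and $(x_j/x_\ell)^a=1$.

(c) For all but countably many $x$, we have $\Pb{U_m=1}=0$ for all $m$, and hence $\psi_k>0$ for all $k\ge1$. The set of $x$ with $\psi_k=|x^k-\E{z^k}|\le e^{-\sqrt k}$ is covered by $k$ arcs of length $O(e^{-\sqrt k})$. So, outside a set of Hausdorff dimension zero, there is $\kappa=\kappa(x)>0$ with $\psi_k\ge4\kappa e^{-\sqrt k}$ for all $k\ge1$.

For such $x$ and $0<t<\kappa$, inequality \eqref{eq:subadd} shows that distinct elements of $\{k\ge0:\psi_k\le t\}$ are at least $\log^2(\kappa/t)$ apart. This set contains $0$. So the proportion $P_K(t)$ of $k\in\{1,\dots,K\}$ with $\psi_k\le t$ is at most $\log^{-2}(\kappa/t)$. By dominated convergence,
\[
V(K,\eta)=\int_0^\infty\frac{\eta\,P_K(t)}{t(t+\eta)}\,dt
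\]
tends to zero as $\eta\to0$, uniformly in $K$. Proposition~\ref{prop:equiv} completes the proof.
\end{proof}

\subsection{Behavior at resonant and moving points}

\begin{proof}[Proof of Theorem~\ref{thm:moving}]
Let $h(u)=\log(1-u)$. We attach the index $j$ to the quantities \eqref{eq:param} belonging to $\varphi_j$, and write $\Pi_j=\Pi_n(\varphi_j)$. Let $\mu_n$ give mass $1/m$ to the point $(x_j^{-m})_{j\le d}$, for each $m\le n$.

It suffices to argue along subsequences. We may thus assume that $\mu_n/L$ converges weakly to some $\mu$. We may also assume, for each $j$, that $\tau_j$ is bounded or tends to infinity, and that either $\tau_j\le\sqrt L$ for all $n$ or $\tau_j>\sqrt L$ for all $n$. By Lemma~\ref{lem:elem}(a), $\int u_j^au_\ell^b\,d\mu=\gamma_{j\ell}(a,b)$. In particular, $\mu$ has uniform marginals. The expansion $h(u)=-\sum_{a\ge1}u^a/a$ in $L^2$ shows that the non-negative series \eqref{eq:gammacov} converge, and that $(N_j)$ exists and has the law of $N(\mu,\mathbf h)$ with all $h_j=h$.

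Define the scales
\[
s_j=\sqrt L\quad\text{if $\tau_j$ is bounded},\qquad s_j=\sqrt L+\lambda_j\sqrt{\tau_j}\quad\text{if }\tau_j\to\infty .
\]
We have
\begin{equation}\label{eq:scale}
(1+\tau_j)\log^2L=o(s_j).
\end{equation}
This is clear when $\tau_j\le L^{1/4}$. Otherwise $\lambda_j\ge\tau_j$ gives $s_j\ge\tau_j^{3/2}\ge\tau_jL^{1/8}$.

\emph{Separating the resonant cycles.} We claim that
\begin{equation}\label{eq:decomp}
\log Z_{n,1}(x_j)=G_j-\Pi_j+\oP(s_j),\qquad G_j=\sum_{m\le n}\Bigl(Y_m-\frac\theta m\Bigr)h^\delta(x_j^{-m}).
\end{equation}
We drop the index $j$ while proving this. The set $D$ of Lemma~\ref{lem:rotation}(c) satisfies $|D|/n\le\sum_{m\in D}1/m\to0$. By Lemma~\ref{lem:feller}, with probability tending to one, $C_m=Y_m=0$ for all $m\in D$.

There are $\OP(1)$ unmatched pairs. Those with $m\notin R\cup D$ contribute $O(\log L)$ each. Those with $m\in R$ contribute $O(\lambda)$ each, which is $o(s)$ if $\tau\to\infty$. If $\tau$ is bounded, then $q\to\infty$, because $\min(\lambda,L)\ge2\log L$. In that case $|R|/n\le1/q\to0$, and with probability tending to one there is no unmatched pair with $m\in R$. So we may replace $C_m$ by $Y_m$ at a cost of $\oP(s)$.

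By Lemma~\ref{lem:rotation}(a) and (b),
\[
\sum_{m\le n}Y_mh(x^{-m})=\sum_{m\le n}Y_mh^\delta(x^{-m})-\Pi+\OP\bigl((1+\tau)\log L\bigr).
\]
By Lemma~\ref{lem:rotation}(d), \eqref{eq:cutoff} and $\int_\T h=0$, the sum on the right has mean $O((1+\tau)\log^2L)$. Now \eqref{eq:scale} gives \eqref{eq:decomp}.

\emph{The Gaussian part.} Lemma~\ref{lem:rotation}(d) gives, for $p=2$ and $p=4$,
\begin{equation}\label{eq:moments}
\sum_{m\le n}\frac{|h^\delta(x_j^{-m})|^p}m\ll L+(\log L+\tau_j)\log^pL .
\end{equation}
Let $J$ be the set of indices with $\tau_j\le\sqrt L$. For $j\notin J$ we have $s_j\ge L^{3/4}$, while $\E{|G_j|^2}\ll L\log^2L$ because $\tau_j\le L$. Thus both $G_j$ and $\sqrt LN_j$ are $\oP(s_j)$, and we put $G_j'=0$.

Every $\tau_\ell$ is $o(L)$. Indeed, $\tau_\ell\ge\eps L$ would give a denominator $q\le1/\eps$ with $\|q\varphi_\ell\|\le n^{-\eps}$, and the assumption $\gamma_{\ell\ell}(a,0)=0$ excludes this for large $n$. So the set $R^*=\bigcup_\ell R_\ell$ satisfies $\sum_{m\in R^*}1/m=o(L)$. For $j\in J$, let $G_j'$ be the part of $G_j$ with $m\notin R^*$. By the Cauchy--Schwarz inequality and \eqref{eq:moments} with $p=4$, we have $\mathbb E[|G_j-G_j'|^2]=o(L)$. Lemma~\ref{lem:gauss}, applied to $\mu_n$ without the terms $m\in R^*$, now yields
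\begin{equation}\label{eq:final}
\log Z_{n,1}(x_j)=G_j'-\Pi_j+\oP(s_j),\qquad\bigl(G_j'/\sqrt{\theta L}\bigr)_{j\in J}\dto(N_j)_{j\in J}.
\end{equation}
The vector $(G_j')$ is independent of $(\Pi_j)$, since they involve disjoint sets of the $Y_m$.

\emph{Proof of (a).} Put $X_j=\sqrt{\theta L}\,\Re N_j-\Pi_j$. For each $\eps>0$,
\begin{equation}\label{eq:anti}
\limsup_{n\to\infty}\ \sup_{t\in\R}\Pb{|X_j-t|\le\eps s_j}\ll\eps .
\end{equation}
If $\tau_j$ is bounded, this comes from the Gaussian summand. If $\tau_j\to\infty$, then $\Pi_j$ has variance of order $\tau_j\lambda_j^2$ by Lemma~\ref{lem:rotation}(a), and its jumps are at most $\lambda_j$. It is then asymptotically normal by Lemma~\ref{lem:poisson}(a). One of the two independent summands of $X_j$ has standard deviation of order $s_j$, and \eqref{eq:anti} follows.

By \eqref{eq:anti}, errors $\oP(s_j)$ in the coordinates change the joint distribution function of $(X_j)$ by $o(1)$, uniformly. By Skorokhod's representation theorem, we can couple copies of $(G_j')$ and $(N_j)$, independently of $(\Pi_j)$, so that $G_j'=\sqrt{\theta L}N_j+\oP(s_j)$ for all $j$. Hence the distribution functions of $(\Re G_j'-\Pi_j)$ and $(X_j)$ are uniformly close. In particular, the first vector also satisfies \eqref{eq:anti}. Statement (a) now follows from \eqref{eq:final}.

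\emph{Proof of (b).} For each angle,
\[
-\log\E{e^{-\Pi_n(\varphi)/\sqrt L}}=\sum_{m\in R}\frac\theta m\Bigl(1-e^{-\log(q'/m)/\sqrt L}\Bigr).
\]
By Lemma~\ref{lem:rotation}(a), this is at most $2\theta\Delta_n(\varphi)$. If $\Delta_n(\varphi)$ is bounded away from zero, then so is $\tau$, and the same lemma bounds the sum below by a constant multiple of $\Delta_n(\varphi)$. Therefore $\Pi_j=\oP(\sqrt L)$ if and only if $\Delta_n(\varphi_j)\to0$.

Suppose that $\Delta_n(\varphi_j)\to0$ for all $j$. If $\tau_j\to\infty$, this forces $\tau_j\lambda_j=o(\sqrt L)$. So $s_j\ll\sqrt L$ in all cases, every index lies in $J$, and \eqref{eq:final} gives the CLT. Conversely, if the CLT holds, then (a) gives
\[
\Pb{\Re N_j\le\Pi_j/\sqrt{\theta L}}\longrightarrow\frac12 .
\]
Since $\Pi_j$ is non-negative and independent of $N_j$, it follows that $\Pi_j=\oP(\sqrt L)$.

\emph{Proof of (c).} Take any sequence of irrational angles, and pass to a subsequence as above. If $\tau_1>\sqrt L$, then the Gaussian part is negligible, and the proof of (a) uses no assumption on $\gamma_{11}$. If $\tau_1\le\sqrt L$, apply Lemma~\ref{lem:rotation}(d) to $g(u)=u^{a+b}$ and use Lemma~\ref{lem:elem}(a). This shows that $\gamma_{11}(a,b)$ exists and equals $\mathbf 1_{\{a+b=0\}}$. So (a) applies, and $\Re N_1$ has variance $\pi^2/12$. As the sequence was arbitrary, the convergence is uniform in the angle.
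\end{proof}

\end{document}
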